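\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathsf G}
\newcommand{\s}{\mathsf s}
\newcommand{\rg}{\mathsf r}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Fol}{\mathcal F}
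\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title{Isotropy groups and orbit spaces of Banach--Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study Banach--Lie groupoids without assuming that the tangent
  spaces to isotropy groups or orbits have complements.  We show that
  isotropy groups are always embedded Lie groups.  In particular,
  every stabiliser of a smooth action of a Banach--Lie group on a
  Banach manifold is a Lie subgroup.  This answers a question of An
  and Neeb.

  The orbit space of a free and proper action is a manifold if and
  only if the normal bundle of the orbits descends to it.  This gives
  a necessary and sufficient condition for a homogeneous space of a
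  Banach--Lie group to be a manifold.  We work out the condition for
  Grassmannians of closed subspaces, and we show that it cannot be
  tested to any fixed finite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Two facts underlie the theory of Lie group actions in finite
dimension: stabilisers are Lie subgroups, and quotients by free and
proper actions are manifolds.  The usual proofs begin by choosing a
complement for a subspace of a tangent space.  A closed subspace of a
Banach space need not have a complement, and so both facts turn into
problems for Banach manifolds.

The first problem is whether the stabiliser \(G_m\) of a smooth action
of a Banach--Lie group~\(G\) on a Banach manifold~\(M\) is a Lie
subgroup, that is, a Banach--Lie group in the subspace topology.
Closed subgroups in general do not have this property.  The question
is posed by An and Neeb \cite[Section~4]{AN}, repeated in
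\cite[Remark~2.6]{JN}, and listed as open in the 2026 book manuscript
by Gl\"ockner and Neeb \cite[Problem~9.5.10(1)]{GNbook}.  The answer is
known to be positive for linear actions, and whenever the tangent
space to the orbit is closed in \(T_mM\) \cite[Theorem~4.2]{AN}.  The
isotropy groups of a Banach--Lie groupoid are given Lie group
structures in \cite[Theorem~3.3]{BGJP}, but only as immersed
manifolds, whose topology could be finer than the subspace topology.
We prove that the answer is always positive, for groups and for
groupoids.

The second problem is to understand when a homogeneous space \(G/H\),
and thus an orbit, is a manifold; see the open problems in Chapter~9
of~\cite{GNbook}, in particular Problem~9.5.10(2).  It is necessary
that~\(H\) be a Lie subgroup, and An and Neeb conjectured that this is
also sufficient \cite[Section~4]{AN}.  It is sufficient if the Lie
algebra~\(\h\) of~\(H\) has a complement in the Lie algebra~\(\g\)
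of~\(G\) \cite[Chapter~III, \S1]{Bourbaki}, and if~\(H\) is
normal~\cite{GN}.  We find the exact condition.  The space \(G/H\) is
a manifold if and only if~\(H\) is a Lie subgroup and there is a
smooth map~\(\Lambda\) from a neighbourhood of \(1\in G\) to the
bounded operators on \(\g/\h\) with
\begin{equation}
  \label{eq:intro}
  \Lambda(1)=\id,\qquad
  \Lambda(gh)=\Lambda(g)\circ\Ad_{\g/\h}(h)\quad\text{for }h\in H.
\end{equation}

Our approach comes from the theory of groupoids in categories with
pretopology by Meyer and Zhu~\cite{MZ}.  They reduce the formation of
quotients to two descent properties of a chosen class of covers.
Maps should descend along covers, which means that the pretopology is
subcanonical.  Objects should descend as well, which means that
actions of \v{C}ech groupoids are basic.  They verify both properties
for surjective submersions of Banach manifolds.  They also observe
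that this class of covers excludes the quotient map \(E\to E/F\) for
an uncomplemented subspace~\(F\) \cite[Section~9.3]{MZ}.  We ask the
same two questions for all smooth surjections with surjective
derivative.  Maps still descend along these.  For objects, it turns
out that a single one matters: an orbit space is a manifold exactly
when the normal bundle of the orbits descends.
Equation~\eqref{eq:intro} says this for \(G/H\).

\smallskip

The article is organised as follows.

Section~\ref{sec:weak} introduces \emph{weak submersions}.  It shows
that smooth maps descend along them, and that descent may be checked
locally on tangent spaces.

Section~\ref{sec:isotropy} solves the first problem
(Theorems \ref{the:isotropy} and~\ref{the:stabiliser}).  The proof is
short and independent of Section~\ref{sec:weak}.  It rests on Yorke's
observation that a vector field with a small Lipschitz constant has no
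non-constant orbit of period one~\cite{Yorke}; see~\cite{BFM} for
Banach spaces.  The same estimate shows that the orbit map of a
transitive action of a separable group is a weak submersion.

Section~\ref{sec:integrals} proves a Frobenius theorem without
complements.  The integrability theorem in~\cite{Pelletier} provides
leaves for distributions that need not split, whereas we need
functions that are constant along the leaves.  We get these by descent
from a space of paths.

Section~\ref{sec:orbit} uses this to characterise the free and proper
actions whose orbit space is a manifold (Theorem~\ref{the:orbit}).
For group actions, a quotient theorem is known if the tangent spaces
to the orbits split~\cite{Bourbaki}, and hence on Hilbert
manifolds~\cite{JN}.  Section~\ref{sec:homogeneous} specialises to
homogeneous spaces and orbits and solves the second problem
(Theorem~\ref{the:homogeneous}).

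Section~\ref{sec:examples} tests the criterion.  An and Neeb also ask
for manifold structures on the \(\GL(Y)\)-orbits of closed subspaces
\(X\) of a Banach space~\(Y\).  For reflexive~\(Y\), such a structure
exists if and only if~\(X\) is complemented.  For the group of
invertible compact perturbations of the identity and any~\(Y\), it
exists if and only if \(X^\perp\) is complemented in~\(Y^*\).  This
yields manifolds \(G/H\) with~\(H\) neither split nor normal.
Finally, \eqref{eq:intro} may have a solution of class~\(C^k\), for
any given~\(k\), without having a smooth one.

\smallskip

Banach spaces are real, and \(\Lin(E,F)\) is the space of bounded
operators.  Manifolds are smooth Hausdorff Banach manifolds.  A
\emph{submanifold} is a subset that looks like a closed linear
subspace in suitable charts; no complement is required.  A map into a
submanifold is smooth if and only if it is smooth into the ambient
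manifold.  We write~\(D\) for derivatives and~\(\dd\) for the exterior
derivative.

\section{Weak submersions}
\label{sec:weak}

\begin{definition}
  A smooth map is a \emph{weak submersion} if all its derivatives are
  surjective.  It is a \emph{submersion} if, in addition, their
  kernels are complemented.
\end{definition}

A weak submersion need not have smooth local sections.  The following
theorem of Lyusternik and Graves replaces them; see~\cite{Graves} and
\cite[Chapter~5]{DR}.

\begin{theorem}
  \label{the:graves}
  Let \(E\) and~\(F\) be Banach spaces.
  \begin{enumerate}
  \item Let \(T_0\in\Lin(E,F)\) be surjective.  There is \(C>0\) such
    that, for all~\(T\) near~\(T_0\), any \(y\in F\) is of the form
    \(Tw\) with \(\norm{w}\le C\norm{y}\).
  \item Let \(\Psi\) be a smooth map from an open subset of~\(E\)
    to~\(F\) with \(D\Psi(u_0)\) surjective.  There is \(C>0\) such
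    that, for all \(u\) near~\(u_0\) and \(y\) near \(\Psi(u_0)\),
    there is~\(u'\) with \(\Psi(u')=y\) and
    \(\norm{u'-u}\le C\norm{y-\Psi(u)}\).
  \end{enumerate}
\end{theorem}

In particular, weak submersions are open.  Part~(2), applied to
\(u_0+tv\) and \(y=\Psi(u_0)\), also gives the following: if
\(D\Psi(u_0)v=0\), then there are points~\(u_t\) for small~\(t\) with
\begin{equation}
  \label{eq:tangent}
  \Psi(u_t)=\Psi(u_0),\qquad u_t=u_0+tv+O(t^2).
\end{equation}

\subsection{Smooth maps descend}

The next statement is the analogue of being subcanonical.  The
induction over tangent maps in its proof follows the treatment of
regular fibres in \cite[Section~3]{AN}.

\begin{proposition}
  \label{pro:descent}
  Let \(\pi\colon X\to Z\) be a surjective weak submersion and let
  \(f\colon Z\to W\) be a map to a manifold.  If \(f\circ\pi\) is
  smooth, then so is~\(f\).
\end{proposition}

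\begin{proof}
  The map~\(f\) is continuous because~\(\pi\) is an open surjection.
  Fix \(u\in X\) and work in charts.  By~\eqref{eq:tangent},
  \(D(f\circ\pi)(u)\) vanishes on \(\ker D\pi(u)\).  So
  \(D(f\circ\pi)(u)=A\circ D\pi(u)\) for a bounded operator~\(A\).
  Let~\(y\) be near \(\pi(u)\) and put \(\delta\defeq\norm{y-\pi(u)}\).
  There is~\(u'\) with \(\pi(u')=y\) and \(\norm{u'-u}\le C\delta\).
  Then
  \[
  f(y)-f(\pi(u))=A\,D\pi(u)(u'-u)+O(\delta^2)
  =A(y-\pi(u))+O(\delta^2).
  \]
  Thus \(f\) is differentiable, and \(Tf\circ T\pi=T(f\circ\pi)\) is
  smooth.

  The tangent map~\(T\pi\) is again a surjective weak submersion: in
  charts, its derivative is triangular with \(D\pi(u)\) on the
  diagonal.  So the argument applies to~\(Tf\).  By induction, all
  iterated tangent maps of~\(f\) exist and are continuous.  For maps
  between Banach manifolds, this is equivalent to
  smoothness~\cite{Keller}.
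\end{proof}

\subsection{An infinitesimal test for descent}

\begin{proposition}
  \label{pro:factor}
  Let \(U\) be an open subset of a Banach space, and let \(\Psi\)
  and~\(f\) be smooth maps from~\(U\) to Banach spaces.  Assume that
  \(D\Psi(u_0)\) is surjective and that
  \(\ker D\Psi(u)\subseteq\ker Df(u)\) for all \(u\in U\).  Then
  \(u_0\) has an open neighbourhood~\(U_1\) on which \(\Psi\) is a
  weak submersion and \(f=\bar f\circ\Psi\) for a smooth
  map~\(\bar f\) on \(\Psi(U_1)\).
\end{proposition}

\begin{proof}
  Choose a ball~\(B\) around~\(u_0\) on which the first two
  derivatives of \(\Psi\) and~\(f\) are bounded, and so small that
  Theorem~\ref{the:graves} applies to all \(u\in B\) and
  \(y\in\Psi(B)\).  Given~\(w\), there is~\(w'\) with
  \(D\Psi(u)w'=D\Psi(u)w\) and \(\norm{w'}\le C\norm{D\Psi(u)w}\).
  Since \(Df(u)w=Df(u)w'\), we get
  \(\norm{Df(u)w}\le C'\norm{D\Psi(u)w}\) on~\(B\).

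  Let \(u,u'\in B\) lie in the same fibre of~\(\Psi\), let~\(m\) be
  their midpoint and \(\delta\defeq\norm{u'-u}\).  Taylor's formula
  gives \(D\Psi(u)(u'-u)=O(\delta^2)\).  Hence \(f(u')-f(u)\) and
  \(\Psi(m)-\Psi(u)\) are \(O(\delta^2)\) as well.  So there are a
  constant~\(K\), independent of \(u,u'\), and a point~\(m'\) in the
  same fibre with
  \[
  \norm{f(u')-f(u)}\le K\delta^2,\qquad \norm{m'-m}\le K\delta^2.
  \]
  If \(K\delta\le1/10\), then~\(m'\) has distance at most
  \(3\delta/5\) from both \(u\) and~\(u'\).

  Now let \(u,u'\) lie in a sufficiently small ball~\(U_1\)
  around~\(u_0\).  Repeated bisection joins them by a chain of~\(2^n\)
  steps in their fibre, each of length at most \((3/5)^n\delta\).  All
  points of these chains are within \(3\delta/2\) of \(u\) or~\(u'\),
  so they remain in~\(B\).  Thus
  \(\norm{f(u')-f(u)}\le K(18/25)^n\delta^2\) for all~\(n\).  So
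  \(f|_{U_1}\) factors through~\(\Psi\), and \(\bar f\) is smooth by
  Proposition~\ref{pro:descent}.
\end{proof}

\section{Isotropy groups}
\label{sec:isotropy}

A \emph{Banach--Lie groupoid}~\(\Gr\) has manifolds of
objects~\(\Gr^0\) and arrows~\(\Gr^1\), smooth structure maps, and
surjective submersions \(\rg,\s\colon\Gr^1\to\Gr^0\) as range and
source maps.  This is the notion used in \cite[Section~9.3]{MZ}.  For
\(x\in\Gr^0\), let
\[
\Fol_x\defeq D\rg(1_x)\bigl(\ker D\s(1_x)\bigr)\subseteq T_x\Gr^0.
\]
This is the tangent space to the orbit of~\(x\).  It need not be
closed.

\subsection{A chart for the source fibre}
\label{sec:chart}

Fix \(x_0\in\Gr^0\).  Identify a neighbourhood~\(U\) of~\(x_0\) with
an open subset of a Banach space~\(E\), such that \(x_0=0\).  The unit
map is a section of the submersion~\(\s\).  So, after
shrinking~\(U\), there are a ball~\(A_0\) around~\(0\) in a Banach
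space~\(A\) and a diffeomorphism~\(\kappa\) from \(U\times A_0\) onto
an open subset of~\(\Gr^1\) with
\[
\s(\kappa(x,a))=x,\qquad \kappa(x,0)=1_x.
\]
Let \(\varrho(x)\in\Lin(A,E)\) be the derivative of
\(a\mapsto\rg(\kappa(x,a))\) at \(a=0\).  It depends smoothly
on~\(x\), and its image is~\(\Fol_x\).

For \(a\in A\), define a vector field on the open subset
\(\s^{-1}(x_0)\cap\rg^{-1}(U)\) of the source fibre by
\[
Y_a(g)\defeq
\frac{\dd}{\dd t}\Big|_{t=0}\kappa(\rg(g),ta)\cdot g.
\]
It is smooth in \((a,g)\) and linear in~\(a\), and
\(D\rg(g)Y_a(g)=\varrho(\rg(g))a\).  For small~\(a\), let \(\Exp(a)\)
be the value at time~\(1\) of the integral curve of~\(Y_a\) that
starts at~\(1_{x_0}\).  This curve is \(t\mapsto\Exp(ta)\).  So the
derivative of \(\Exp\) at~\(0\) is the isomorphism
\(a\mapsto Y_a(1_{x_0})\) from~\(A\) onto \(\ker D\s(1_{x_0})\).
Hence \(\Exp\) is a diffeomorphism from a ball
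\(\{\norm{a}<\varepsilon\}\) onto an open neighbourhood of the unit in
\(\s^{-1}(x_0)\).

Taylor's formula bounds \(\rg(\Exp a)-\varrho(0)a\) by a multiple of
\(\norm{a}^2\).  This is too weak if \(\Fol_{x_0}\) is not closed.
The following bound is what we need.

\begin{lemma}
  \label{lem:estimate}
  After decreasing~\(\varepsilon\), there is \(L>0\) with
  \(L\varepsilon\le1/4\) and
  \begin{equation}
    \label{eq:estimate}
    \norm{\rg(\Exp a)-\varrho(0)a}\le L\norm{a}\,\norm{\varrho(0)a}
    \qquad\text{for }\norm{a}<\varepsilon.
  \end{equation}
\end{lemma}

\begin{proof}
  The curve \(\gamma(t)\defeq\rg(\Exp ta)\) satisfies \(\gamma(0)=0\)
  and \(\gamma'=\varrho(\gamma)a\).  For small~\(\varepsilon\) and
  \(0\le t\le1\), it stays in a ball on which~\(\varrho\) has a
  Lipschitz constant \(L_0>0\), and we may assume
  \(L_0\varepsilon\le1/8\).  Let \(\mu\) be the maximum of
  \(\norm{\gamma(t)}\) on \([0,1]\).  Then
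  \[
  \norm{\gamma'(t)-\varrho(0)a}\le L_0\norm{a}\mu.
  \]
  Integration gives \(\mu\le\norm{\varrho(0)a}+\mu/8\), so
  \(\mu\le2\norm{\varrho(0)a}\).  Integrating the same inequality over
  \([0,1]\) now gives~\eqref{eq:estimate} with \(L=2L_0\).
\end{proof}

\subsection{Isotropy groups are Lie groups}

\begin{theorem}
  \label{the:isotropy}
  Let \(\Gr\) be a Banach--Lie groupoid and \(x\in\Gr^0\).  The
  isotropy group \(\Gr_x^x\defeq\s^{-1}(x)\cap\rg^{-1}(x)\) is a
  closed submanifold of~\(\Gr^1\).  It is a Banach--Lie group in the
  subspace topology, with tangent space
  \(\ker D\s(1_x)\cap\ker D\rg(1_x)\) at the unit.
\end{theorem}

\begin{proof}
  Take \(x_0=x\) above.  By~\eqref{eq:estimate}, an element~\(a\) with
  \(\norm{a}<\varepsilon\) satisfies \(\rg(\Exp a)=x\) if and only if
  \(\varrho(0)a=0\).  So the chart \(\Exp^{-1}\) identifies
  \(\Gr_x^x\) near~\(1_x\) with the closed subspace
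  \(\ker\varrho(0)\).  Right translation by an element of~\(\Gr_x^x\)
  is a diffeomorphism of \(\s^{-1}(x)\) that preserves~\(\Gr_x^x\).
  Hence \(\Gr_x^x\) is a submanifold of \(\s^{-1}(x)\), and thus
  of~\(\Gr^1\).  Its multiplication and inversion are restrictions of
  smooth maps.
\end{proof}

\begin{theorem}
  \label{the:stabiliser}
  Let a Banach--Lie group~\(G\) act smoothly on a Banach
  manifold~\(M\).  Then the stabiliser~\(G_m\) of any \(m\in M\) is a
  Lie subgroup of~\(G\).  Its Lie algebra~\(\g_m\) is the kernel of
  the derivative of \(g\mapsto g\cdot m\) at~\(1\).  For all~\(a\) in
  some neighbourhood of \(0\in\g\), we have \(\exp a\in G_m\) if and
  only if \(a\in\g_m\).
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{the:isotropy} and its proof to the transformation
  groupoid, with arrows \(G\times M\), \(\s(g,x)=x\) and
  \(\rg(g,x)=g\cdot x\).  We may take \(\kappa(x,a)=(\exp a,x)\).
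  Then \(\Exp(a)=(\exp a,m)\).
\end{proof}

\begin{example}
  The theorem fails for Fr\'echet manifolds~\(M\).  Let
  \(G=\ell^2\) act on \(\mathbb C^{\mathbb N}\) by
  \((a\cdot z)_n\defeq\mathrm e^{2\pi\mathrm ina_n}z_n\).  The
  stabiliser of \((1,1,\dotsc)\) consists of all~\(a\) with
  \(na_n\in\mathbb Z\) for all~\(n\).  It contains no line and is not
  discrete.  This is a standard example of a closed subgroup that is
  not a Lie subgroup.
\end{example}

\subsection{Transitive actions}

\begin{proposition}
  \label{pro:transitive}
  Let a Banach--Lie group~\(G\) act smoothly and transitively on a
  Banach manifold~\(M\).  Let \(\alpha(g)\defeq g\cdot m\) for some
  \(m\in M\).  If \(\alpha\) is open or \(G\) is separable, then
  \(\alpha\) is a weak submersion.
\end{proposition}

\begin{proof}
  We first check that \(\overline{\alpha(N)}\) is a neighbourhood
  of~\(m\) for each neighbourhood~\(N\) of~\(1\).  This is clear if
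  \(\alpha\) is open.  If \(G\) is separable, choose a
  neighbourhood~\(N_1\) of~\(1\) with \(N_1^{-1}N_1\subseteq N\).
  Countably many translates of \(\alpha(N_1)\) cover~\(M\).  By
  Baire's Theorem, \(\overline{\alpha(N_1)}\) has non-empty interior.
  This interior contains a point \(n\cdot m\) with \(n\in N_1\), and
  translation by~\(n^{-1}\) proves the claim.

  We use Lemma~\ref{lem:estimate} for the transformation groupoid,
  where \(\varrho(0)=D\alpha(1)\).  It implies
  \(\norm{\alpha(\exp a)-\varrho(0)a}\le\norm{\alpha(\exp a)}/3\) for
  \(\norm{a}<\varepsilon\).  By the claim, there is \(\delta>0\) such
  that any~\(v\) of norm~\(\delta\) is a limit of such points
  \(\alpha(\exp a)\).  So \(\norm{v-\varrho(0)a}\le\delta/2\) for some
  \(a\) with \(\norm{a}<\varepsilon\).  Rescaling and summing a
  geometric series shows that \(\varrho(0)\) is surjective.  All other
  derivatives of~\(\alpha\) are surjective by equivariance.
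\end{proof}

\section{First integrals}
\label{sec:integrals}

\begin{definition}
  Let \(V\) be a Banach space.  A \emph{coframe} on a manifold~\(X\)
  is a smooth \(V\)-valued \(1\)-form~\(\theta\) such that
  \(\theta_x\colon T_xX\to V\) is surjective for all \(x\in X\).
\end{definition}

The classical Frobenius condition asks that \(\dd\theta(v,w)=0\) if
\emph{both} \(v\) and~\(w\) are in the kernel of~\(\theta\).  We ask
this whenever \emph{one} of them is, as for a transversally
parallelisable foliation.  Then no complement is needed.

\begin{theorem}
  \label{the:frobenius}
  Let \(\theta\) be a \(V\)-valued coframe on~\(X\) such that
  \(\dd\theta_x(v,w)=0\) for all \(x\in X\), \(v\in\ker\theta_x\) and
  \(w\in T_xX\).  Then any \(x_0\in X\) has an open
  neighbourhood~\(U\) with a weak submersion
  \(\varphi\colon U\to V\) such that
  \(\ker D\varphi(x)=\ker\theta_x\) for all \(x\in U\).
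\end{theorem}

The idea is to join \(x_0\) to~\(x\) by a path along which~\(\theta\)
is constant, and to let \(\varphi(x)\) be this constant.  In Cartan's
language, the path develops into a straight line.  We cannot expect to
choose such a path smoothly as a function of~\(x\).  So we work with
all paths at once and then descend.

\begin{proof}
  We may assume that~\(X\) is a ball around \(x_0=0\) in a Banach
  space~\(E\).  The value \(\dd\theta_x(v,w)\) depends only on
  \(\theta_xv\) and~\(\theta_xw\).  By Theorem~\ref{the:graves}.(1),
  we may shrink~\(X\) so that
  \begin{equation}
    \label{eq:dtheta}
    \norm{\dd\theta_x(v,w)}\le K\norm{\theta_xv}\,\norm{\theta_xw}
    \qquad\text{for all }x\in X,\ v,w\in E.
  \end{equation}

  Let \(P\defeq C([0,1],E)\) and \(Q\defeq C([0,1],V)\), with the
  supremum norms.  View \(V\subseteq Q\) as the constant functions.
  For \(u\in P\), let \(\gamma_u(t)\defeq\int_0^tu\).  For~\(u\)
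  near~\(0\), define \(\Theta(u)\in Q\) by
  \(\Theta(u)(t)\defeq\theta_{\gamma_u(t)}u(t)\).  The map~\(\Theta\)
  is smooth because composition with a smooth map is smooth on spaces
  of continuous paths.  Let
  \[
  \Psi(u)\defeq\bigl([\Theta(u)],\gamma_u(1)\bigr)\in Q/V\times E,
  \qquad
  f(u)\defeq\int_0^1\Theta(u)(t)\,\dd t\in V.
  \]
  Then \(\Psi(0)=0\) and
  \(D\Psi(0)w=([\theta_0\circ w],\gamma_w(1))\).  The
  operator~\(\theta_0\) has a continuous, possibly non-linear, right
  inverse by the Bartle--Graves Theorem~\cite{BG}.  So any element
  of~\(Q\) is of the form \(\theta_0\circ w\).  Adding a constant
  to~\(w\) does not change \([\theta_0\circ w]\) and moves
  \(\gamma_w(1)\) arbitrarily.  Thus \(D\Psi(0)\) is surjective.

  We restrict to those~\(u\) with \(K\norm{\Theta(u)}<1/4\).  For
  \(w\in P\), let \(y(t)\defeq\theta_{\gamma_u(t)}\gamma_w(t)\).  The
  product rule gives
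  \[
  D\Theta(u)w=y'+\dd\theta_{\gamma_u}(\gamma_w,u).
  \]
  By~\eqref{eq:dtheta}, the last term has norm at most
  \(\norm{y}/4\).  Assume that \(D\Theta(u)w\) is a constant
  \(c\in V\), so that \(Df(u)w=c\).  Then
  \(\norm{y'-c}\le\norm{y}/4\) and \(y(0)=0\).  This implies
  \(\norm{y}\le4\norm{c}/3\) and then
  \(\norm{y(1)-c}\le\norm{c}/3\).  So \(c=0\) if and only if
  \(y(1)=0\).  We have shown:
  \begin{equation}
    \label{eq:kernel}
    \text{if }D\Psi(u)w=(0,v),\text{ then}\quad
    Df(u)w=0\iff\theta_{\gamma_u(1)}v=0.
  \end{equation}

  The case \(v=0\) says that \(\ker D\Psi(u)\subseteq\ker Df(u)\).
  Proposition~\ref{pro:factor} gives \(f=\bar f\circ\Psi\) on a
  neighbourhood~\(U_1\) of~\(0\) on which~\(\Psi\) is a weak
  submersion.  Let \(\varphi(x)\defeq\bar f(0,x)\) for~\(x\)
  near~\(0\).  Given such an~\(x\) and \(v\in E\), choose \(u\in U_1\)
  and \(w\in P\) with \(\Psi(u)=(0,x)\) and \(D\Psi(u)w=(0,v)\).  Then
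  \(D\varphi(x)v=Df(u)w\).  So \(\ker D\varphi(x)=\ker\theta_x\)
  by~\eqref{eq:kernel}.  For \(x=0\), we may take \(u=0\) and the
  constant path \(w=v\).  This gives \(D\varphi(0)=\theta_0\).  Hence
  \(\varphi\) is a weak submersion near~\(0\).
\end{proof}

\section{Orbit spaces of free and proper actions}
\label{sec:orbit}

A Banach--Lie groupoid~\(\Gr\) with object manifold \(X\defeq\Gr^0\)
is \emph{free and proper} if \((\rg,\s)\colon\Gr^1\to X\times X\) is a
homeomorphism onto a closed subset.  A smooth action of a Banach--Lie
group or groupoid is free and proper if and only if its transformation
groupoid is, and both have the same orbits.  So the following covers
all free and proper actions.

Let \(\pi\colon X\to Z\) be the orbit space projection of such a
groupoid.  It is open because \(\rg\) is open.  Since the orbit
equivalence relation is closed, \(Z\) is Hausdorff.

\begin{definition}
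  \label{def:manifold}
  We say that \(Z\) \emph{is a manifold} if it has a manifold
  structure for which~\(\pi\) is a weak submersion.
\end{definition}

There is at most one such structure by Proposition~\ref{pro:descent}.
Its topology is the quotient topology because weak submersions are
open.

\begin{definition}
  A coframe~\(\theta\) on an open subset \(U\subseteq X\) is
  \emph{invariant} if \(\ker\theta_x=\Fol_x\) for all \(x\in U\) and
  \(\rg^*\theta=\s^*\theta\) on \(\rg^{-1}(U)\cap\s^{-1}(U)\).
\end{definition}

An invariant coframe identifies all the normal spaces \(T_xX/\Fol_x\)
for \(x\in U\) with one Banach space, smoothly and compatibly with the
action of~\(\Gr\) on them.  So local invariant coframes are what it
takes for the normal bundle to descend to a locally trivial bundle
on~\(Z\).

\begin{theorem}
  \label{the:orbit}
  Let \(\Gr\) be a free and proper Banach--Lie groupoid.  The
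  following are equivalent:
  \begin{enumerate}
  \item the orbit space~\(Z\) is a manifold;
  \item each point of~\(X\) has an open neighbourhood with an
    invariant coframe.
  \end{enumerate}
  In this case, \(\ker D\pi(x)=\Fol_x\) for all \(x\in X\).
\end{theorem}

The proof takes up the rest of this section.  We fix \(x_0\in X\) and
use the notation of Section~\ref{sec:chart}.  For group actions, the
first lemma is the main result of~\cite{JN}.

\begin{lemma}
  \label{lem:closed}
  The operator \(\varrho(0)\) is bounded below.  So \(\Fol_{x_0}\) is
  closed.
\end{lemma}

\begin{proof}
  Otherwise, there are~\(a_n\) with \(\norm{a_n}=\varepsilon/2\) and
  \(\varrho(0)a_n\to0\).  Then \(\rg(\Exp a_n)\to x_0\)
  by~\eqref{eq:estimate}.  Since \((\rg,\s)\) is a topological
  embedding, \(\Exp a_n\to1_{x_0}\).  This forces \(a_n\to0\), a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lem:kernel}
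  If \(Z\) is a manifold, then \(\ker D\pi(x_0)=\Fol_{x_0}\).
\end{lemma}

\begin{proof}
  The equation \(\pi\circ\rg=\pi\circ\s\) gives
  \(\Fol_{x_0}\subseteq\ker D\pi(x_0)\).  Conversely, let
  \(D\pi(x_0)v=0\).  By~\eqref{eq:tangent}, the orbit of~\(x_0\)
  contains points \(x_t=tv+O(t^2)\).  The arrows from \(x_0\)
  to~\(x_t\) converge to~\(1_{x_0}\) for \(t\to0\).  So they are of
  the form \(\Exp a_t\) with \(a_t\to0\).  Now~\eqref{eq:estimate}
  shows first that \(\varrho(0)a_t=O(t)\) and then that
  \(x_t-\varrho(0)a_t=o(t)\).  Thus \(v=\lim\varrho(0)a_t/t\), which
  lies in \(\Fol_{x_0}\) by Lemma~\ref{lem:closed}.
\end{proof}

\begin{lemma}
  \label{lem:fibres}
  If there is an invariant coframe near~\(x_0\), then \(x_0\) has an
  open neighbourhood~\(U'\) with a weak submersion~\(\varphi\) to a
  Banach space such that, for \(x,y\in U'\), we have
  \(\varphi(x)=\varphi(y)\) if and only if \(\pi(x)=\pi(y)\).
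\end{lemma}

\begin{proof}
  Let \(\theta\) be the coframe, let \(v\in\Fol_x\) and
  \(w\in T_xX\).  Choose tangent vectors \(\xi,\eta\) at~\(1_x\) with
  \(D\s\,\xi=0\), \(D\rg\,\xi=v\) and \(D\rg\,\eta=w\).  Since
  \(\rg^*\dd\theta=\s^*\dd\theta\) near~\(1_x\), we get
  \(\dd\theta_x(v,w)=\dd\theta_x(0,D\s\,\eta)=0\).  So
  Theorem~\ref{the:frobenius} gives a weak submersion~\(\varphi\)
  near~\(x_0\) with \(\ker D\varphi(x)=\Fol_x\).

  Let \(k(x,a)\defeq\rg(\kappa(x,a))\).  The map
  \(a\mapsto\kappa(x,a)\) stays in one source fibre.  Since
  \(\rg^*\theta=\s^*\theta\), the derivative of \(k\) in~\(a\) takes
  values in \(\ker\theta=\ker D\varphi\).  Hence
  \begin{equation}
    \label{eq:constant}
    \varphi(k(x,a))=\varphi(x)
    \qquad\text{for all small }x\text{ and }a.
  \end{equation}
  Let \(x,y\) be close to~\(x_0\) and in the same orbit.  The arrow
  from \(x\) to~\(y\) is close to~\(1_{x_0}\), so it is
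  \(\kappa(x,a)\) for a small~\(a\).  Thus \(\varphi(x)=\varphi(y)\).

  Conversely, let \(x,y\) be close to~\(x_0\) with
  \(\varphi(x)=\varphi(y)\), and put \(\delta\defeq\norm{y-x}\).  All
  constants below are uniform near~\(x_0\).  Taylor's formula gives
  \(D\varphi(x)(y-x)=O(\delta^2)\).  By Theorem~\ref{the:graves}.(1),
  \(y-x=v+O(\delta^2)\) for some \(v\in\ker D\varphi(x)=\Fol_x\).  By
  Lemma~\ref{lem:closed}, the operators \(\varrho(x)\) are uniformly
  bounded below near~\(x_0\).  So \(v=\varrho(x)a\) with
  \(a=O(\delta)\).  Then
  \[
  x_1\defeq k(x,a)=x+\varrho(x)a+O(\delta^2)=y+O(\delta^2).
  \]
  The point~\(x_1\) lies in the orbit of~\(x\), and
  \(\varphi(x_1)=\varphi(y)\) by~\eqref{eq:constant}.  If \(U'\) is
  small enough, then \(\norm{x_1-y}\le\delta/2\), and we may repeat
  the step with~\(x_1\) instead of~\(x\).  This gives a sequence in
  the orbit of~\(x\) that converges to~\(y\).  Orbits are closed, so
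  \(\pi(x)=\pi(y)\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:orbit}}]
  Assume~(1).  If \(\chi\) is a chart of~\(Z\), then
  \(\dd(\chi\circ\pi)\) is an invariant coframe by
  Lemma~\ref{lem:kernel}.  This proves~(2) and the last statement.

  Assume~(2).  Cover~\(X\) by open subsets~\(U_i\) with
  maps~\(\varphi_i\) as in Lemma~\ref{lem:fibres}.  Since \(\pi\)
  and~\(\varphi_i\) are open and continuous, \(\varphi_i\) induces a
  homeomorphism \(\chi_i\colon\pi(U_i)\to\varphi_i(U_i)\) between open
  subsets.  We claim that \(\chi_j\circ\pi\) is smooth on
  \(\pi^{-1}(\pi(U_j))\).  A point~\(x\) in this set is the source of
  an arrow~\(g\) with \(\rg(g)\in U_j\).  Let \(\sigma\) be a smooth
  local section of~\(\s\) through~\(g\).  Then
  \(\chi_j\circ\pi=\varphi_j\circ\rg\circ\sigma\) near~\(x\), which
  proves the claim.  Therefore,
  \((\chi_j\circ\chi_i^{-1})\circ\varphi_i\) is smooth on its domain.
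  By Proposition~\ref{pro:descent}, so is \(\chi_j\circ\chi_i^{-1}\).
  Thus the maps~\(\chi_i\) form an atlas, for which~\(\pi\) is a weak
  submersion.
\end{proof}

\section{Homogeneous spaces}
\label{sec:homogeneous}

Let \(G\) be a Banach--Lie group and \(H\) a closed subgroup.  As
above, we say that \(G/H\) \emph{is a manifold} if it has a manifold
structure for which \(\pi\colon G\to G/H\) is a weak submersion.  Then
\(G\) acts smoothly on \(G/H\), by Proposition~\ref{pro:descent} for
\(\id_G\times\pi\).  So this is the notion used in~\cite{AN}.
Conversely, any Banach manifold structure on the quotient space
\(G/H\) that makes the action smooth is of this kind by
Proposition~\ref{pro:transitive}.  If \(G\) is separable, we need not
even prescribe the topology.

For a Lie subgroup~\(H\), let \(V\defeq\g/\h\), let
\(q\colon\g\to V\) be the quotient map, and let \(\Ad_V\)
and~\(\ad_V\) be the representations of \(H\) and~\(\h\) on~\(V\)
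induced by the adjoint action.  We write \(g\cdot\xi\in T_gG\) for the
left translate of \(\xi\in\g\).

\begin{theorem}
  \label{the:homogeneous}
  The following are equivalent:
  \begin{enumerate}
  \item \(G/H\) is a manifold;
  \item \(H\) is a Lie subgroup, and there are an open
    neighbourhood~\(U\) of~\(1\) and a smooth map
    \(\varphi\colon U\to V\) with \(D\varphi(1)=q\) and
    \(\varphi(gh)=\varphi(g)\) whenever \(h\in H\) and \(g,gh\in U\);
  \item \(H\) is a Lie subgroup, and there are an open
    neighbourhood~\(U\) of~\(1\) and a smooth map
    \(\Lambda\colon U\to\Lin(V,V)\) with \(\Lambda(1)=\id_V\) and
    \(\Lambda(gh)=\Lambda(g)\Ad_V(h)\) whenever \(h\in H\) and
    \(g,gh\in U\).
  \end{enumerate}
\end{theorem}

\begin{proof}
  Each condition implies that \(H\) is a Lie subgroup; for~(1), this
  follows from Theorem~\ref{the:stabiliser}.  Let~\(\Gr\) be the
  groupoid with objects~\(G\), arrows \(G\times H\), \(\rg(g,h)=g\)
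  and \(\s(g,h)=gh\).  It is free and proper because \(H\) is closed
  and carries the subspace topology.  Its orbit space is \(G/H\), and
  \(\Fol_g=g\cdot\h\).

  (1)\(\Rightarrow\)(2): By Theorem~\ref{the:orbit}, \(D\pi(1)\)
  identifies~\(V\) with the tangent space at \(\pi(1)\).  Compose
  \(\pi\) with a \(V\)-valued chart whose derivative at \(\pi(1)\) is
  the identity.

  (2)\(\Rightarrow\)(3): The operator
  \(\xi\mapsto D\varphi(g)(g\cdot\xi)\) vanishes on~\(\h\), so it is
  \(\Lambda(g)\circ q\) for a unique \(\Lambda(g)\in\Lin(V,V)\).  The
  map~\(\Lambda\) is smooth because composition with~\(q\) embeds
  \(\Lin(V,V)\) as a closed subspace of \(\Lin(\g,V)\).
  Differentiating \(\varphi(g\exp(t\xi)h)=\varphi(g\exp(t\xi))\) at
  \(t=0\) gives \(\Lambda(gh)\Ad_V(h)^{-1}q\xi=\Lambda(g)q\xi\).

  (3)\(\Rightarrow\)(1): Shrink~\(U\) so that \(\Lambda\) has
  invertible values.  Then
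  \(\theta_g(g\cdot\xi)\defeq\Lambda(g)q\xi\) is a coframe on~\(U\)
  with kernel~\(\Fol\).  Consider a tangent vector
  \((g\cdot\xi,h\cdot\eta)\) at an arrow \((g,h)\) with
  \(g,gh\in U\), where \(\xi\in\g\), \(\eta\in\h\).  Its images under
  \(D\rg\) and~\(D\s\) are \(g\cdot\xi\) and
  \(gh\cdot(\Ad(h)^{-1}\xi+\eta)\).  On these, \(\theta\) takes the
  values \(\Lambda(g)q\xi\) and \(\Lambda(gh)\Ad_V(h)^{-1}q\xi\),
  which are equal.  So \(\theta\) is invariant.  Its left translates
  are invariant coframes near all points of~\(G\), and
  Theorem~\ref{the:orbit} applies.
\end{proof}

\begin{corollary}
  Let \(G\) act smoothly on a Banach manifold~\(M\) and let
  \(m\in M\).  The orbit \(G\cdot m\) has a manifold structure for
  which \(g\mapsto g\cdot m\) is a weak submersion if and only if a
  map~\(\Lambda\) as in~\textup{(3)} exists for \(H=G_m\).  Then the
  inclusion \(G\cdot m\to M\) is smooth with injective derivatives.
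\end{corollary}

\begin{proof}
  Combine Theorems \ref{the:stabiliser} and~\ref{the:homogeneous} with
  Proposition~\ref{pro:descent}.
\end{proof}

The criterion has one necessary and one sufficient consequence that
involve only linear data.

\begin{corollary}
  \label{cor:necessary}
  If \(G/H\) is a manifold, then \(\ad_V\colon\h\to\Lin(V,V)\) extends
  to a bounded linear map \(\g\to\Lin(V,V)\).
\end{corollary}

\begin{proof}
  Since \(\Lambda(h)=\Ad_V(h)\) for \(h\in H\cap U\), the derivative
  \(D\Lambda(1)\) is such an extension.
\end{proof}

\begin{corollary}
  \label{cor:sufficient}
  Let \(H\) be a Lie subgroup and let \(\tau\colon G\to\GL(W)\) be a
  smooth homomorphism for a Banach space~\(W\).  Let
  \(i\in\Lin(V,W)\) and \(j\in\Lin(W,V)\) satisfy \(ji=\id_V\).  If
  \(i\) or~\(j\) is \(H\)-equivariant, then \(G/H\) is a manifold.
\end{corollary}

\begin{proof}
  Take \(\Lambda(g)\defeq j\tau(g)i\) in the first case and
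  \(\Lambda(g)\defeq(j\tau(g)^{-1}i)^{-1}\) in the second.
\end{proof}

This contains both known cases.  If \(\h\) is complemented, take
\(W=\g\) and \(j=q\).  If \(H\) is normal, take \(W=V\).

\section{Examples of homogeneous spaces}
\label{sec:examples}

\subsection{Grassmannians}

Let \(Y\) be a Banach space and \(X\) a closed subspace with
\(0\neq X\neq Y\).  Let~\(\g\) be the algebra of all bounded, all
weakly compact, or all compact operators on~\(Y\).  Let~\(G\) be the
Banach--Lie group of invertible operators in \(1+\g\), and let
\(H\defeq\{g\in G\mid gX=X\}\).  The power series for \(\exp\)
and~\(\log\) show that~\(H\) is a Lie subgroup with
\(\h=\{T\in\g\mid TX\subseteq X\}\).  The space \(G/H\) is the orbit
of~\(X\) in the set of closed subspaces of~\(Y\).  Let
\(X^\perp\subseteq Y^*\) be the annihilator of~\(X\).

\begin{theorem}
  \label{the:grassmannian}
  If \(G/H\) is a manifold, then \(X^\perp\) is complemented
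  in~\(Y^*\).  The converse holds if \(\g\) is the algebra of weakly
  compact or of compact operators.
\end{theorem}

\begin{proof}
  Let \(y\otimes\xi\) be the operator \(z\mapsto\xi(z)y\).  Choose
  \(x_0\in X\), \(\xi_0\in Y^*\), \(y_0\in Y\) and \(\eta\in X^\perp\)
  with \(\xi_0(x_0)=\eta(y_0)=1\).  The formula
  \(\lambda(qS)\defeq\eta(Sx_0)\) defines \(\lambda\in V^*\).  For
  \(\xi\in Y^*\), the class \(S_\xi\defeq q(y_0\otimes\xi)\) depends
  only on \(\xi|_X\).  By the Hahn--Banach Theorem, this defines a
  bounded operator \(X^*\to V\).  If \(x\in X\), then
  \(x\otimes\xi_0\in\h\) and
  \[
  [x\otimes\xi_0,y_0\otimes\xi]
  =\xi_0(y_0)\,x\otimes\xi-\xi(x)\,y_0\otimes\xi_0.
  \]
  Hence
  \begin{equation}
    \label{eq:pairing}
    \lambda\bigl(\ad_V(x\otimes\xi_0)S_\xi\bigr)=-\xi(x).
  \end{equation}
  Let \(G/H\) be a manifold and let \(A\colon\g\to\Lin(V,V)\)
  extend~\(\ad_V\) as in Corollary~\ref{cor:necessary}.  Then
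  \((y,\xi)\mapsto-\lambda(A(y\otimes\xi_0)S_\xi)\) is a bounded
  bilinear form on \(Y\times X^*\) that extends the pairing between
  \(X\) and~\(X^*\).  It gives a bounded linear right inverse for the
  restriction map \(Y^*\to X^*\).  So the kernel~\(X^\perp\) of this
  map is complemented.

  Conversely, let \(X^\perp\) be complemented and let~\(\g\) be one of
  the two ideals.  There is a bounded projection~\(P\) from~\(Y^{**}\)
  onto \(X^{\perp\perp}\).  If \(T\in\g\), then \(T^{**}\) maps
  \(Y^{**}\) into~\(Y\) by Gantmacher's Theorem, and it is weakly
  compact or compact if~\(T\) is.  So
  \[
  \Phi(T)\defeq T^{**}(1+PT^{**})^{-1}|_Y
  \]
  defines a smooth map from a neighbourhood of \(0\in\g\) to~\(\g\),
  with \(D\Phi(0)=\id_\g\).  Let \(\varphi(1+T)\defeq q\Phi(T)\).  It
  remains to check that \(\varphi\) is constant on cosets, as in
  Theorem~\ref{the:homogeneous}.(2).

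  Let \(Q\colon Y\to Y/X\) be the quotient map.  The class~\(qS\) of
  \(S\in\g\) is determined by \(QS|_X\).  For \(g=1+T\) near~\(1\),
  let
  \[
  a(g)\defeq Pg^{**}|_{X^{\perp\perp}},\qquad
  c(g)\defeq Q^{**}g^{**}|_{X^{\perp\perp}}
  =Q^{**}T^{**}|_{X^{\perp\perp}}.
  \]
  The Neumann series shows that \((1+PT^{**})^{-1}\) restricts to
  \(a(g)^{-1}\) on \(X^{\perp\perp}\).  So
  \(Q\Phi(T)|_X=c(g)a(g)^{-1}|_X\).  If \(h\in H\), then \(h^{**}\)
  restricts to an automorphism~\(h_0\) of \(X^{\perp\perp}\), and
  \(a(gh)=a(g)h_0\), \(c(gh)=c(g)h_0\).  Thus
  \(\varphi(gh)=\varphi(g)\).
\end{proof}

\begin{corollary}
  \label{cor:grassmannian}
  If \(X\) is complemented in~\(X^{**}\), for instance, if \(Y\) is
  reflexive, then the \(\GL(Y)\)-orbit of~\(X\) is a manifold if and
  only if \(X\) is complemented in~\(Y\).  For any Banach space~\(Y\),
  the \(\GL(Y)\)-orbits of all closed subspaces are manifolds if and
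  only if \(Y\) is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
  If \(e\) is a projection onto~\(X\), then \(T\mapsto T-(1-e)Te\) is
  a projection onto~\(\h\), and the orbit is a manifold.  If the orbit
  is a manifold, there is a projection from \(Y^{**}\) onto
  \(X^{\perp\perp}\cong X^{**}\).  Composing it with a projection
  \(X^{**}\to X\) and restricting to~\(Y\) shows that \(X\) is
  complemented.  For the second statement, we use Fakhoury's version
  of the Lindenstrauss--Tzafriri Theorem \cite{Fakhoury,LT}: if
  \(X^\perp\) is complemented in~\(Y^*\) for every closed
  subspace~\(X\), then \(Y\) is isomorphic to a Hilbert space.
\end{proof}

\begin{example}
  Let \(Y=\ell^\infty\), \(X=c_0\), and let \(\g\) be the compact
  operators.  Since \(Y^*=\ell^1\oplus X^\perp\), the space \(G/H\) is
  a manifold.  The subgroup~\(H\) is not normal because
  \(\ad_V\neq0\) by~\eqref{eq:pairing}.  Nor is \(\h\) complemented.
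  A bounded linear right inverse~\(\sigma\) for~\(q\) would give the
  bounded linear right inverse
  \(Qy\mapsto\sigma(q(y\otimes\xi_0))x_0\) for~\(Q\), whereas \(c_0\)
  has no complement in~\(\ell^\infty\).
\end{example}

\begin{remark}
  For the full group \(\GL(Y)\) and arbitrary~\(X\), we have not
  translated Theorem~\ref{the:homogeneous} into a condition on \(X\)
  and~\(Y\) alone.  In particular, we do not know whether the
  \(\GL(\ell^\infty)\)-orbit of~\(c_0\) is a manifold.
\end{remark}

\subsection{Quotients with finitely many derivatives}

Corollary~\ref{cor:necessary} uses only the first derivative
of~\(\Lambda\).  We now show that no fixed number of derivatives
suffices.

\begin{theorem}
  \label{the:finite}
  For each integer \(p\ge2\), there are a nilpotent Banach--Lie
  group~\(G\) and a Lie subgroup~\(H\) for which a map~\(\varphi\) as
  in Theorem~\textup{\ref{the:homogeneous}.(2)} exists in
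  class~\(C^{p-1}\), but not in class~\(C^p\).
\end{theorem}

The proof of (2)\(\Rightarrow\)(3) then gives a solution
of~\eqref{eq:intro} of class~\(C^{p-2}\), although there is no smooth
one.  For \(p\ge3\), it follows that the condition in
Corollary~\ref{cor:necessary} is not sufficient.

Operations on sequences are meant coordinatewise, and \(0\log0=0\).
The Kalton--Peck space~\(Z_p\) consists of all pairs of sequences
\(z=(x,a)\) with \(x\in\ell^p\) and
\(R(z)\defeq a-x\log\abs{x}\in\ell^p\).  By~\cite{KP}, it is a Banach
space for a norm equivalent to
\[
\norm{x}_p+\bigl\lVert a-x\log(\abs{x}/\norm{x}_p)\bigr\rVert_p.
\]
For \(z=(x,a)\) and \(\zeta=(\xi,\alpha)\), let
\(\omega(z,\zeta)\defeq x\alpha-\xi a\).

\begin{lemma}
  \label{lem:KP}
  The bilinear map \(\omega\colon Z_p\times Z_p\to\ell^{p/2}\) is
  bounded.  For \(0\le j\le p-1\), the map
  \(R_j\colon Z_p\to\ell^{p/(j+1)}\), \(z\mapsto x^jR(z)\), is of
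  class~\(C^j\).  If \(j\ge1\), then \(DR_j(0)=0\).
\end{lemma}

\begin{proof}
  The formula for the norm shows that \(R\colon Z_p\to\ell^p\) is
  bounded on bounded sets and continuous at~\(0\).  We have
  \[
  \omega(z,\zeta)=xR(\zeta)-\xi R(z)+x\xi(\log\abs{\xi}-\log\abs{x}),
  \]
  and the last term is bounded coordinatewise by \(x^2+\xi^2\).  So
  \(\omega\) is bounded by H\"older's inequality.

  The function
  \(\Delta(s,t)\defeq(s+t)\log\abs{s+t}-s\log\abs{s}-t\log\abs{t}\)
  on~\(\R^2\) is continuous and homogeneous of degree one.  So
  \(\abs{\Delta(s,t)}\le C(\abs{s}+\abs{t})\).  Since
  \(\Delta(s,0)=0\), this implies \(\Delta(x,\xi)\to0\) in~\(\ell^p\)
  if \(\xi\to0\) in~\(\ell^p\).  Now
  \(R(z+\zeta)-R(z)=R(\zeta)-\Delta(x,\xi)\) shows that \(R_0=R\) is
  continuous.

  For \(j\ge1\), each coordinate of~\(R_j\) is a \(C^1\)-function of
  two real variables.  Its derivative at~\(z\) in the
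  direction~\(\zeta\) is the corresponding coordinate of
  \[
  (j+1)\,\xi R_{j-1}(z)+x^{j-1}\omega(z,\zeta)-x^j\xi.
  \]
  By induction and H\"older's inequality, this expression is a
  \(C^{j-1}\)-function of~\(z\) with values in
  \(\Lin(Z_p,\ell^{p/(j+1)})\), and it vanishes at \(z=0\).
  Integration along line segments shows that it is the derivative
  of~\(R_j\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:finite}}]
  Let
  \(\g\defeq Z_p\oplus\bigoplus_{j=0}^{p-2}\ell^{p/(p-j)}\).  We
  identify \((x,a,b_0,\dotsc,b_{p-2})\in\g\) with the sequence of
  vector fields
  \[
  x_i\,\partial_y
  +\Bigl(a_iy^{p-1}+\sum_{j=0}^{p-2}b_{j,i}y^j\Bigr)\partial_t,
  \qquad i\in\mathbb N,
  \]
  on~\(\R^2\).  The bracket on~\(\g\) is minus the bracket of vector
  fields.  Its coefficient of \(y^{p-2}\partial_t\) is a multiple
  of~\(\omega\).  Its coefficient of \(y^{j-1}\partial_t\) for
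  \(1\le j\le p-2\) is a combination of products of the form~\(xb_j\).
  So \(\g\) is a nilpotent Banach--Lie algebra by Lemma~\ref{lem:KP}
  and H\"older's inequality.  Let \(G\) be~\(\g\) with the
  Baker--Campbell--Hausdorff product.

  The group~\(G\) acts on the set \((\R^2)^{\mathbb N}\) by the flows
  at time one.  The element \((x,a,b)\) moves the origin to
  \begin{equation}
    \label{eq:flow}
    \Bigl(x,\ \frac{ax^{p-1}}{p}
    +\sum_{j=0}^{p-2}\frac{b_jx^j}{j+1}\Bigr).
  \end{equation}
  Let \(H\) be the stabiliser of the origin.  It is the closed
  subspace defined by \(x=0\), \(b_0=0\).  So it is a Lie subgroup,
  \(V=\ell^p\oplus\ell^1\), and \(q(x,a,b)=(x,b_0)\).  Subtracting
  \(x^p\log\abs{x}/p\) from the second entry in~\eqref{eq:flow} gives
  \[
  \varphi(x,a,b)\defeq\Bigl(x,\ \frac{R_{p-1}(x,a)}{p}
  +\sum_{j=0}^{p-2}\frac{b_jx^j}{j+1}\Bigr)\in V.
  \]
  This map is constant on cosets.  It is of class~\(C^{p-1}\) with
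  \(D\varphi(0)=q\) by Lemma~\ref{lem:KP}.

  Assume that there is such a map of class~\(C^p\) near~\(0\).  Let
  \(f\) be its \(\ell^1\)-component, followed by summation, and let
  \(B\defeq D^pf(0)\).  This is a bounded \(p\)-linear form on~\(\g\).
  Fix \(n\ge1\) and let \(c\defeq-(\log n)/p\).  Let \((e_i)\) be the
  unit vectors.  Define \(X_i\defeq(e_i,0,0)\) and
  \(Y_i\defeq(e_i,ce_i,0)\), and let~\(N_i\) have \(b_0=e_i\) as its
  only non-zero entry.  By~\eqref{eq:flow}, the elements \(sY_i\) and
  \(sX_i+(cs^p/p)N_i\) lie in the same coset.  So \(f\) takes the same
  value on them for small~\(s\).  We compare Taylor coefficients of
  order~\(p\) and use \(Df(0)N_i=1\) to get
  \begin{equation}
    \label{eq:taylor}
    B(Y_i,\dotsc,Y_i)=B(X_i,\dotsc,X_i)+(p-1)!\,c.
  \end{equation}

  Let \(\epsilon^1,\dotsc,\epsilon^{p-1}\in\{\pm1\}^n\) be independent
  and uniformly distributed, and let \(\epsilon^p\) be their
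  coordinatewise product.  Put
  \(W_j\defeq\sum_{i\le n}\epsilon^j_iY_i\).  The expectation of
  \(B(W_1,\dotsc,W_p)\) is \(\sum_{i\le n}B(Y_i,\dotsc,Y_i)\).  By the
  choice of~\(c\), the entries of~\(W_j\) satisfy
  \(a=x\log(\abs{x}/\norm{x}_p)\).  So \(\norm{W_j}=O(n^{1/p})\), and
  the expectation is \(O(n)\).  The vectors~\(X_i\) are uniformly
  bounded.  Summing~\eqref{eq:taylor} over \(i\le n\) therefore gives
  \(n\log n=O(n)\), which is false.
\end{proof}

\end{document}
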